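\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\ih}{\tfrac i2}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\newcommand{\Lmin}{L_{\min}}
\newcommand{\Lmax}{L_{\max}}
\newcommand{\Ain}{A^{\mathrm{in}}}
\newcommand{\Aout}{A^{\mathrm{out}}}
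\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Difference operators in the imaginary direction]{Weyl--Titchmarsh--Kodaira theory for difference operators in the imaginary direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral theory of Weyl, Titchmarsh and Kodaira is extended to second order difference operators with shifts in the imaginary direction. The coefficients are arbitrary measurable functions subject to an exponential bound, in which the exponent is optimal. A limit point/limit circle alternative, a formula for the Green function, and an eigenfunction expansion governed by a $2\times2$ Weyl matrix are proved. The freedom to multiply eigenfunctions by periodic functions is controlled by a growth condition. For a class of operators with rational coefficients the deficiency indices, and in the self-adjoint case the Plancherel formula, are determined without solving the difference equation.
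\end{abstract}
\maketitle

\section{Introduction}

Several families of hypergeometric orthogonal polynomials, and the kernels of many integral transforms, are eigenfunctions of an operator
\begin{equation}\label{eq:Lambda}
(\Lambda f)(x)=\alpha_+(x)f(x+i)+\beta(x)f(x)+\alpha_-(x)f(x-i)
\end{equation}
in a space $L^2(\R,w(x)dx)$. For instance, Groenevelt, Koelink and Rosengren \cite{GKR} obtain such an operator from the Casimir element in a tensor product of representations of $\mathfrak{su}(1,1)$, and they diagonalize it by continuous Hahn functions. The shifts are perpendicular to the line that carries the measure, and this causes a difficulty which is absent for differential operators and Jacobi operators. There is no initial value problem, and a solution of $\Lambda f=\la f$ may be multiplied by any function of period $i$. The equation alone does not tell which solutions enter the spectral decomposition. In \cite{GKR} the periodic factor is selected on Lie algebraic and heuristic grounds, after which the Plancherel formula is verified by explicit computation.

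The subject has grown example by example. Groenevelt \cite{Gr} found the Wilson function transform. Ruijsenaars \cite{R1}, \cite{R2} treated reflectionless operators by means of their explicit eigenfunctions, and showed that the eigenfunction transform may fail to be isometric. Faddeev and Takhtajan \cite{FT} computed the resolvents of $f(x+i)+f(x-i)+q(x)f(x)$ for $q=0$ and for exponential $q$. Their kernel looks like a Sturm--Liouville Green function with a smoothed Heaviside function. For confining potentials see Laptev, Schimmer and Takhtajan \cite{LST}, and for polynomial potentials see \cite{GM}, \cite{BGR}. Neretin \cite{N1} diagonalized several operators with rational coefficients. He observed that in each case essential self-adjointness is deduced from the explicit spectral decomposition, and he asked for a priori proofs; see also the survey \cite{N2}. To our knowledge there has been no counterpart of the theory of Weyl \cite{We}, Titchmarsh and Kodaira \cite{Ko}, valid for general coefficients.

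In this paper we give such a theory. After a change of gauge, \eqref{eq:Lambda} becomes
\begin{equation}\label{eq:tau}
(\tau f)(x)=\frac1{r(x)}\big(f(x+i)+f(x-i)+q(x)f(x)\big)
\end{equation}
in $L^2(\R,r(x)dx)$. We assume only that $r>0$ and $q$ are real, measurable and satisfy the bound \eqref{eq:bounds}. For $r=1$ this bound is $q=O(e^{s|x|})$ with $s<2\pi$. We prove the following.
\begin{itemize}
\item Each end $\pm\infty$ is either limit point or limit circle, and the deficiency indices count the limit circle ends (Theorem \ref{thm:weyl}). The constant $2\pi$ in \eqref{eq:bounds} cannot be increased.
\item Each point of the resolvent set determines a two-dimensional space of solutions, and for a normalized basis $u_1,u_2$ the Green function is
\[
\frac{u_1(x)u_2(y)-u_2(x)u_1(y)}{e^{2\pi x}-e^{2\pi y}}
\]
(Theorem \ref{thm:green}).
\item The derivatives of $u_1,u_2$ at $\pm\ih$ form a Weyl matrix, whose measure is the Plancherel measure of an eigenfunction transform (Theorem \ref{thm:expansion}). The continuous spectrum has multiplicity at most two, and the singular continuous spectrum is simple. The kernel of the transform consists of \emph{tempered} solutions. Outside a countable set of spectral parameters these form a space of dimension at most two. This settles the question of the periodic factor.
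\item If the coefficients have power asymptotics and $1/r=O(x^2)$, the type of each end can be read off from the coefficients (Theorem \ref{thm:criterion}). In the self-adjoint case there is no singular continuous spectrum, and there is an explicit Plancherel formula (Theorem \ref{thm:plancherel}). This answers Neretin's question for the operators with $\alpha_\pm=O(x^2)$ described in section \ref{ssec:rational}.
\end{itemize}

The method uses the periodic functions as a tool. Multiplication by $z=e^{2\pi x}$ commutes with $\tau$ formally, and we show that its commutator with the resolvent has rank exactly two. So the resolvent is an integrable operator in the sense of \cite{IIKS}, and this fact replaces the initial value problem. The Wronskian is a pointwise version of the one in \cite[\S5.1]{GKR}. Several further steps adapt classical ideas: the Pl\"ucker identity and Levinson's criterion from Sturm--Liouville theory, Krein's $Q$-function, Agmon's weighted estimates, and the Hilbert--Schmidt approach to generalized eigenfunctions \cite{Be}. Simplicity of the singular spectrum for differential operators is a theorem of Kac \cite{Ka}.

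The paper is organized as follows. Section \ref{sec:op} defines the operators and gives an integral formula for the Wronskian. The Weyl alternative is proved in section \ref{sec:weyl}, the Green function and the Weyl matrix are found in section \ref{sec:green}, and section \ref{sec:transform} contains the eigenfunction expansion. In section \ref{sec:power} we turn to coefficients with power asymptotics, and we end with the operator of \cite{GKR}.\\

\emph{Notations.} We write $f^*(x)=\overline{f(\bar x)}$, $z=z(x)=e^{2\pi x}$ and $\jx=(1+x^2)^{1/2}$. The space $\cH=L^2(\R,r\,dx)$ has norm $\|\cdot\|$ and inner product $\inprod\cdot\cdot$, and $(f,g)=\int fg\,r\,dx$ is the corresponding bilinear form. The norm of $L^2=L^2(\R,dx)$ is $\|\cdot\|_2$, and $\hat F(\xi)=\int F(x)e^{-i\xi x}dx$. The letter $C$ denotes constants.

\section{The difference operator and the Wronskian}\label{sec:op}
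In this section we identify the domain of the maximal operator, and we express the Wronskian as a Cauchy integral.

\subsection{The minimal and the maximal operator}
Let $\cS$ be the strip $|\Im x|<1$, and let $H^2$ be its Hardy space, with norm $\|F\|_{H^2}=\|e^{|\xi|}\hat F\|_2$. Put
\[
\cE=\bigcup_{s\in\R}(\cosh x)^sH^2,\qquad \cD=\operatorname{span}\{e^{-x^2+\zeta x}:\zeta\in\C\}.
\]
Functions in $\cE$ have locally square integrable boundary values, so $(Tf)(x)=f(x+i)+f(x-i)$ and $\tau f=(Tf+qf)/r$ are defined a.e.\ on $\R$. By a \emph{solution} of $\tau f=Ef$ we always mean an element of $\cE$. Throughout we assume
\begin{equation}\label{eq:bounds}
\frac1r\le Ce^{2s_0|x|},\qquad r+\frac{q^2}r\le Ce^{2s_1|x|},\qquad 0\le s_0\le s_1,\quad s_0+s_1<2\pi.
\end{equation}

\begin{rem}
Suppose that in \eqref{eq:Lambda} $\beta$ is real and $\alpha_\pm(x)w(x)=V(x\pm\ih)$. Here $V$ is positive on $\R$, and $\log V$ is analytic and polynomially bounded in a strip slightly wider than $|\Im x|\le\frac12$. Then
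\[
U(x)=\exp\int_\R\frac{\log V(y)}{2\cosh\pi(x-y)}\,dy
\]
continues analytically to the closure of $\cS$, and $U(x+\ih)U(x-\ih)=V(x)$. The map $f\mapsto Uf$ takes $\Lambda$ to $\tau$, with $r=w/U^2$ and $q=\beta r$. We do not consider $V$ with zeros or poles in the strip, except in Remark \ref{rem:final}(i).
\end{rem}

\begin{lem}\label{lem:reg}
Let $f,h\in e^{s|x|}L^2$ for some $s$. Then $\int f\,T\varphi\,dx=\int h\varphi\,dx$ for all $\varphi\in\cD$ if and only if $f\in\cE$ and $Tf=h$. In that case, with $g_y(x)=e^{-(x-y)^2}$,
\begin{equation}\label{eq:local}
\|g_yf\|_{H^2}\le C\big(\|g_yf\|_2+\|g_yh\|_2\big),\qquad y\in\R.
\end{equation}
\end{lem}
\begin{proof}
The ``if'' part follows by shifting the contour. Conversely, put $F=g_yf$ and take $\varphi=g_ye^{-i\xi x}$. This gives
\[
e^{1+2iy+\xi}\hat F(\xi+2)+e^{1-2iy-\xi}\hat F(\xi-2)=\widehat{g_yh}(\xi).
\]
Solving for the first term when $\xi\ge0$, and for the second when $\xi\le0$, we obtain \eqref{eq:local}. Multiply the square of \eqref{eq:local} by $e^{-2s|y|}$ and integrate over $y$. We find $f\in(\cosh x)^sH^2$. Now $Tf$ and $h$ have the same integrals against $\cD$, so they are equal.
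\end{proof}

Suppose that $f\in\cE$ and that $N_t(f)=\|e^{-t|x|}f\|+\|e^{-t|x|}\tau f\|$ is finite for some $t\in\R$. By \eqref{eq:bounds} we have $f\in e^{(s_0+t)|x|}L^2$ and $Tf=r\tau f-qf\in e^{(s_1+t)|x|}L^2$. Hence
\[
\|g_yf\|_2\le CN_t(f)e^{(s_0+t)|y|},\qquad \|g_yf\|_{H^2}\le CN_t(f)e^{(s_1+t)|y|}.
\]
Splitting the integral at a suitable value of $|\xi|$ shows that $\int e^{|\xi|/2}|\hat F|\,d\xi\le C\|F\|_2^{1/2}\|F\|_{H^2}^{1/2}$. So for real $x$, and for $b$ in a compact subset of $(-1,1)$,
\begin{equation}\label{eq:point}
|f(x+ib)|\le CN_t(f)\,e^{(s_1+t)|x|},\qquad |f(x\pm\ih)|\le CN_t(f)\,e^{(\frac12(s_0+s_1)+t)|x|}.
\end{equation}

Let $\Lmax$ be $\tau$ on the domain $\{f\in\cE\cap\cH:\tau f\in\cH\}$, and let $\Lmin$ be the closure of $\tau|_\cD$. Lemma \ref{lem:reg} shows that $\Lmin$ is symmetric and $\Lmin^*=\Lmax$. Both operators commute with $f\mapsto f^*$.

\subsection{The Wronskian}
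For $f,g\in\cE$ and $|\Im x|<\frac12$ we define
\[
W(f,g)(x)=f(x+\ih)g(x-\ih)-f(x-\ih)g(x+\ih).
\]
Note that $W(zf,g)=-zW(f,g)$. Three vectors in $\C^2$ are dependent, so
\begin{equation}\label{eq:pl}
W(f_1,f_2)(x)f_3(x\pm\ih)+W(f_2,f_3)(x)f_1(x\pm\ih)+W(f_3,f_1)(x)f_2(x\pm\ih)=0.
\end{equation}
This implies the Pl\"ucker identity
\begin{equation}\label{eq:pl4}
W(f_1,f_2)W(f_3,f_4)+W(f_2,f_3)W(f_1,f_4)+W(f_3,f_1)W(f_2,f_4)=0.
\end{equation}

\begin{lem}\label{lem:W}
Let $f,g\in\cE$, and suppose that $\varrho=r(g\,\tau f-f\,\tau g)$ is in $L^1(\R,dx)$. Then there is a Laurent polynomial $\ell$ such that
\[
W(f,g)(x)=\ell(z(x))+\frac1i\int_\R\frac{z(x)}{z(x)+z(y)}\,\varrho(y)\,dy.
\]
In particular, the Wronskian of two solutions with the same $E$ is a Laurent polynomial in $z$.
\end{lem}
\begin{proof}
The function $W=W(f,g)$ has boundary values in $L^1_{\rm loc}$, and $W(x+\ih)-W(x-\ih)=g\,Tf-f\,Tg=\varrho$. By the Sokhotski--Plemelj formula the integral term has the same jump, in the sense of distributions. So the difference is a locally integrable function on the cylinder $\C/i\Z$ which is annihilated by $\bar\partial$, and therefore it is holomorphic. The integral of its modulus over $\{y\le\Re x\le y+1\}$ grows at most exponentially in $|y|$. Hence it is a Laurent polynomial in $z$.
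\end{proof}

As initial values of $f\in\cE$ we use $\iota f=(\iota_1f,\iota_2f)^{\mathsf T}$, where
\[
\iota_1f=\tfrac1{\sqrt2}\big(f(\ih)+f(-\ih)\big),\qquad \iota_2f=\tfrac i{\sqrt2}\big(f(\ih)-f(-\ih)\big).
\]
Then $\iota f^*=\overline{\iota f}$, and
\begin{equation}\label{eq:det}
W(f,g)(0)=i\det(\iota f,\iota g).
\end{equation}
The zeros of $1+z$ in the closed strip are $\pm\ih$, and they are simple. So \emph{if $f$ is a solution with $\iota f=0$, then $f/(1+z)$ is again a solution.}

\section{Limit point and limit circle}\label{sec:weyl}
In this section we determine the possible deficiency indices, and we describe the self-adjoint extensions with separated boundary conditions.

Let $f,g\in\Dom\Lmax$. By \eqref{eq:point}, $W(f,g)=O(e^{(s_0+s_1)|x|})$ on $\R$. Since $s_0+s_1<2\pi$, the Laurent polynomial in Lemma \ref{lem:W} is constant. So the limits
\[
[f,g]_\pm=\lim_{x\to\pm\infty}W(f,g)(x)
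\]
exist, and
\begin{equation}\label{eq:Green}
(\tau f,g)-(f,\tau g)=i\big([f,g]_+-[f,g]_-\big).
\end{equation}
To separate the ends we use the entire function $\chi(x)=\pi^{-1/2}\int_{-\infty}^xe^{-t^2}dt$. For $f\in\cE$ the function $\tau(\chi f)-\chi\tau f$ has Gaussian decay in the $L^2$-sense. So multiplication by $\chi$ preserves $\Dom\Lmax$, and $[\chi f,g]_+=[f,g]_+$, $[\chi f,g]_-=0$.

We call the end $\pm\infty$ \emph{limit point} if the form $[\cdot,\cdot]_\pm$ vanishes, and \emph{limit circle} otherwise.

\begin{thm}\label{thm:weyl}
At a limit circle end the form $[\cdot,\cdot]_\pm$ has rank two. Both deficiency indices of $\Lmin$ are equal to the number of limit circle ends.

At each limit circle end choose $v_\pm=v_\pm^*\in\Dom\Lmax$ with $[\cdot,v_\pm]_\pm\ne0$, and let $L$ be the restriction of $\Lmax$ by the conditions $[f,v_\pm]_\pm=0$. Then $L$ is self-adjoint, it commutes with $f\mapsto f^*$, and $[f,g]_+=[f,g]_-=0$ for $f,g\in\Dom L$.
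\end{thm}

\begin{rem}
The constant $2\pi$ in \eqref{eq:bounds} is optimal. Take $q=2$ and $r=e^{-2s|x|}$ with $s>\pi$, so that $s_0=s_1=s$. The four functions $e^{\pm\pi x}$, $xe^{\pm\pi x}$ are in $\ker\Lmax$. For two of them, $f$ and $g$, Cauchy's theorem shows that $(\tau(\chi f),\chi g)-(\chi f,\tau(\chi g))$ is $i$ times the constant term of $W(f,g)$. This term is $i$ for the pairs $(e^{\pm\pi x},xe^{\mp\pi x})$, and zero for the other four pairs. So each end contributes a form of rank four, and the deficiency indices are at least $4$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
The identity \eqref{eq:pl4} passes to the limit, and an alternating form which satisfies it has rank $0$ or $2$. Since $\Lmin=\Lmax^*$, it follows from \eqref{eq:Green} and the properties of $\chi$ that $\Dom\Lmin$ is the common kernel of the two forms. For the same reason $\Dom\Lmax/\Dom\Lmin$ is a direct sum of symplectic planes, one for each limit circle end. The deficiency indices are equal, because $\Lmin$ commutes with a conjugation. This proves the first part.

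The boundary condition selects in each plane the line through $v_\pm$. This line is invariant under $*$, and it is its own annihilator. This proves the second part.
\end{proof}

From now on $L$ is an operator as in Theorem \ref{thm:weyl}. If both ends are limit point, then $L=\Lmin=\Lmax$. For $f,g\in\Dom L$ we have $(Lf,g)=(f,Lg)$, and for real $x$ Lemma \ref{lem:W} gives
\begin{equation}\label{eq:WL}
W(f,g)(x)=\frac1i\int_\R\frac{z(x)\varrho(y)}{z(x)+z(y)}\,dy=i\int_\R\frac{z(y)\varrho(y)}{z(x)+z(y)}\,dy.
\end{equation}

\section{The Green function and the Weyl matrix}\label{sec:green}
In this section we compute the resolvent $G=G(E)=(L-E)^{-1}$ from its commutator with $z$. Note that $(Gh,k)=(h,Gk)$.

\subsection{The Green function}
For $E$ in the resolvent set, let $\cU(E)$ be the space of solutions of $\tau u=Eu$ which lie in $\Dom L+z\Dom L$.

\begin{thm}\label{thm:green}
The space $\cU(E)$ has dimension two. It has a unique basis $u_1,u_2$ with $\iota_ju_k=\delta_{jk}$, and $W(u_1,u_2)=iz$. For $h\in\cH$ and $x\in\cS$,
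\begin{equation}\label{eq:kernel}
(G(E)h)(x)=\int_\R\frac{u_1(x)u_2(y)-u_2(x)u_1(y)}{z(x)-z(y)}\,h(y)\,r(y)\,dy.
\end{equation}
If both ends are limit point, then $\cU(E)$ consists of all solutions $u$ with $u/(1+z)\in\cH$.
\end{thm}

\begin{rem}
Suppose that $\cU(E)$ has a basis $z\psi_+,\psi_-$, so that $W(\psi_+,\psi_-)$ is constant. Then the kernel in \eqref{eq:kernel} equals
\[
\frac1{iW(\psi_+,\psi_-)}\left(\frac{\psi_+(x)\psi_-(y)}{1-e^{2\pi(y-x)}}+\frac{\psi_-(x)\psi_+(y)}{1-e^{2\pi(x-y)}}\right).
\]
This is the form found in \cite{FT} for two particular operators.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:green}]
For $h\in(1+z)^{-1}\cH$ put $u_h=zGh-G(zh)$. Since $z$ is periodic, $u_h\in\cU(E)$. Every $u=f+zg\in\cU(E)$, with $f,g\in\Dom L$, has this form. Indeed, $h=(L-E)g$ satisfies $zh=-(L-E)f$, so $u=u_h$.

For a second such function $k$ we have
\[
W(u_h,u_k)=z^2W(Gh,Gk)+zW(Gh,Gzk)+zW(Gzh,Gk)+W(Gzh,Gzk).
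\]
The left hand side is a Laurent polynomial in $z$, and the four Wronskians on the right tend to zero at both ends. For the pair $Gh,Gk$ we have $\varrho=r(h\,Gk-k\,Gh)$, so $z\varrho\in L^1$. By \eqref{eq:WL} and dominated convergence, as $x\to+\infty$,
\[
zW(Gh,Gk)\to i\big((zh,Gk)-(Gh,zk)\big)=-i(u_h,k).
\]
It follows that
\begin{equation}\label{eq:key}
W(u,u_k)=-i(u,k)\,z,\qquad u\in\cU(E).
\end{equation}

Suppose that $u_h=0$ for all $h$, and let $h\ne0$ be supported in $[-1,0]$. Then $z^nGh=G(z^nh)$ is bounded in $\cH$ as $n\to\infty$, so $Gh$ vanishes on $(0,\infty)$. Since $Gh$ is analytic, $Gh=0$, which is absurd. So by \eqref{eq:key} two elements of $\cU(E)$ have a non-zero Wronskian. All Wronskians on $\cU(E)$ are multiples of $z$, so \eqref{eq:pl} shows that these two elements span $\cU(E)$. By \eqref{eq:det}, $\iota$ is bijective on $\cU(E)$, and $W(u_1,u_2)=iz$.

Expanding $u_h$ in the basis $u_1,u_2$ by means of \eqref{eq:key}, we obtain
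\begin{equation}\label{eq:comm}
zGh-G(zh)=(u_2,h)\,u_1-(u_1,h)\,u_2.
\end{equation}
By \eqref{eq:point}, for $x\in\cS$ there is $k_x\in\cH$ with $(Gh)(x)=(k_x,h)$. Evaluating \eqref{eq:comm} at $x$ gives $(z(x)-z)k_x=u_1(x)u_2-u_2(x)u_1$, which is \eqref{eq:kernel}.

Finally, let both ends be limit point, and let $u$ be a solution with $u/(1+z)\in\cH$. After subtracting an element of $\cU(E)$ we may assume $\iota u=0$. Then $u/(1+z)\in\ker(\Lmax-E)=\{0\}$.
\end{proof}

The alternative of section \ref{sec:weyl} can now be put in its classical form.

\begin{prop}
Let $E\notin\R$. The end $+\infty$ is limit circle if and only if there are solutions $f,g$ of $\tau f=Ef$ with $W(f,g)=1$ which are square integrable near $+\infty$ with respect to $r\,dx$.
\end{prop}
\begin{proof}
Given $f$ and $g$, we have $[\chi f,\chi g]_+=1$. Conversely, take $v\in\chi\Dom\Lmax$ with $[v,v_+]_+\ne0$. Then $v\notin\Dom L$. Also $v/z\in\Dom\Lmin$, since $v$ has Gaussian decay at $-\infty$ and $W(v/z,\cdot)=-W(v,\cdot)/z$. So $f=v-G(\tau-E)v$ is a non-zero element of $\cU(E)\cap\cH$. Choose $u\in\cU(E)$ with $W(f,u)=-z$, and put $g=u/z$.
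\end{proof}

\subsection{The Weyl matrix}
With primes denoting derivatives with respect to $x$, we define
\begin{equation}\label{eq:M}
M(E)=\frac1{2\pi}\begin{pmatrix}\iota_1u_2'&\pi-\iota_1u_1'\\ \iota_2u_2'-\pi&-\iota_2u_1'\end{pmatrix},\qquad
\gamma_1(E)=\frac{-u_2}{1+z},\quad\gamma_2(E)=\frac{u_1}{1+z}.
\end{equation}
Taking $x=\pm\ih$ in \eqref{eq:kernel} gives
\begin{equation}\label{eq:gamma}
\iota_jG(E)h=(\gamma_j(E),h).
\end{equation}
Let $P$ be the spectral measure of $L$. For a bounded Borel set $\De$ put $\kappa_j(\De)=(L-i)P(\De)\gamma_j(i)$. By \eqref{eq:gamma}, $(\kappa_j(\De),h)=\iota_jP(\De)h$. So $\kappa_j(\De)$ is real, and
\begin{equation}\label{eq:Omega}
\Om_{jk}(\De):=\inprod{\kappa_j(\De)}{\kappa_k(\De)}=\iota_k\kappa_j(\De)
\end{equation}
defines a real positive semidefinite matrix measure $\Om$.

\begin{prop}\label{prop:M}
For $E\notin\R$,
\[
\Im M_{jk}(E)=\int_\R\Im\frac1{\la-E}\,d\Om_{jk}(\la).
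\]
So $\Om$ is obtained from $M$ by Stieltjes inversion.
\end{prop}
\begin{proof}
The resolvent identity and \eqref{eq:gamma} give
\begin{equation}\label{eq:gammadiff}
\gamma_k(E)-\gamma_k(E')=(E-E')G(E)\gamma_k(E').
\end{equation}
The constant term in the Laurent expansion of $u/(1+z)$ at $\pm\ih$ is $(\pi u-u')(\pm\ih)/2\pi$. So $M_{jk}(E)$ is $\iota_j$ applied to the constant terms of $\gamma_k(E)$. Applying this operation to \eqref{eq:gammadiff} we find
\[
M_{jk}(E)-M_{jk}(E')=(E-E')\big(\gamma_j(E),\gamma_k(E')\big).
\]
Take $E'=\bar E$, and note that $u_j(\bar E)=u_j(E)^*$. This gives $\Im M_{jk}(E)=\Im E\,\inprod{\gamma_j(E)}{\gamma_k(E)}$. By \eqref{eq:gammadiff}, $\gamma_j(E)=(L-i)G(E)\gamma_j(i)$, so the inner product equals $\int|\la-E|^{-2}d\Om_{jk}$.
\end{proof}

\section{The eigenfunction transform}\label{sec:transform}
In this section we diagonalize $L$. We call a solution \emph{tempered} if it lies in $\jx^N\cH$ for some $N$. We write $\mu=\tr\Om$ and $\omega=d\Om/d\mu$.

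\subsection{Tempered solutions}
By \eqref{eq:point} with small $t>0$ and Lemma \ref{lem:W}, the Wronskian of two tempered solutions is constant.

\begin{prop}\label{prop:temp}
If $\la$ is not an eigenvalue of $\Lmin$, then the tempered solutions of $\tau f=\la f$ form a space of dimension at most two.
\end{prop}
\begin{proof}
If some Wronskian is non-zero, the dimension is two by \eqref{eq:pl}. Otherwise $\iota$ has rank at most one on the space, by \eqref{eq:det}. Suppose that the dimension is at least three. Division by $1+z$ maps $\ker\iota$ onto a space of tempered solutions of dimension at least two, and $\iota$ has a kernel on this space as well. So there is a tempered solution $f\ne0$ for which $f/(1+z)^2$ is a solution.

Then $h=zf/(1+z)^2$ is a solution in $e^{(t-2\pi)|x|}\cH$ for every $t>0$. For small $t$, \eqref{eq:point} gives $[h,g]_\pm=0$ for all $g\in\Dom\Lmax$. So $h\in\ker(\Lmin-\la)$, a contradiction.
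\end{proof}

\begin{lem}\label{lem:HS}
The operator $\jx^{-2}G(i)$ is Hilbert--Schmidt.
\end{lem}
\begin{proof}
Let $n\in\Z$, and let $G_n$ be $G(i)$ followed by restriction to $[n-\frac12,n+\frac12]$. By \eqref{eq:point}, $|G(i)h|\le Ce^{s_1|n|}\|h\|$ on the disc $|x-n|\le\frac34$. We approximate $G(i)h$ by its Taylor polynomial at $n$ of degree less than $k$. This shows that the $(k+1)$-th singular value of $G_n$ is at most $Ce^{2s_1|n|}(2/3)^k$. It is also at most $1$. Hence $\|G_n\|_{\rm HS}^2\le C(1+|n|)$, and the lemma follows by summing over $n$.
\end{proof}

\begin{prop}\label{prop:phi}
There are real tempered solutions $\phi_j(\la)\in\jx^2\cH$ of $\tau f=\la f$, defined for $\mu$-a.e.\ $\la$ and measurable in $\la$, such that $\kappa_j(\De)=\int_\De\phi_j\,d\mu$ and $\iota_k\phi_j=\omega_{jk}$.
\end{prop}
\begin{proof}
Let $\{\De_n\}$ be a finite partition of a bounded interval $I$. The vectors $\kappa_j(\De_n)$ are orthogonal, they lie in the range of $P(I)$, and $\|\kappa_j(\De_n)\|^2\le\mu(\De_n)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:HS},
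\[
\sum_n\|\jx^{-2}\kappa_j(\De_n)\|\le\mu(I)^{1/2}\,\|\jx^{-2}P(I)\|_{\rm HS}<\infty.
\]
So $\kappa_j$ has locally finite variation in the Hilbert space $\jx^2\cH$, and it vanishes on $\mu$-null sets. It therefore has a density $\phi_j$.

Since $L\kappa_j(\De)=\int_\De\la\phi_j\,d\mu$, for $\mu$-a.e.\ $\la$ we have $(\phi_j(\la),(\tau-\la)\varphi)=0$ for $\varphi=e^{-x^2+\zeta x}$ with $\zeta$ in a countable dense set. By continuity this holds on $\cD$, so $\phi_j(\la)$ is a solution by Lemma \ref{lem:reg}. By \eqref{eq:point}, $\iota_k$ is continuous for the graph norm of $\tau$ in $\jx^2\cH$. So it commutes with the integral, and \eqref{eq:Omega} gives $\iota_k\phi_j=\omega_{jk}$.
\end{proof}

\subsection{Multiplicity}
Let $\cH_0$ be the closed span of the vectors $\kappa_j(\De)$. It reduces $L$ and it is invariant under conjugation. It is also the closed span of the $\gamma_j(E)=(L-i)G(E)\gamma_j(i)$, $E\notin\R$. Put $\cK=\cH_0^\perp$.

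\begin{prop}\label{prop:K}
The space $\cK$ has an orthonormal basis of eigenfunctions of $L$ which vanish at $\pm\ih$.
\end{prop}
\begin{proof}
Let $R$ be multiplication by $(1+z)^{-1}$. For $h\in\cK$ and $E\notin\R$ we have $(u_j,Rh)=0$. So \eqref{eq:comm}, applied to $Rh$, gives $G(E)Rh=RG(E)h$. Let $G=G(i)$, so that $G^*=G(-i)$. For $h,k\in\cK$ we obtain
\[
\inprod{RGh}k=\inprod{Rh}{G^*k},\qquad\inprod{RGh}{Rk}=\inprod{Rh}{G^*Rk}=\inprod{Rh}{RG^*k}.
\]
So the compression $B$ of $R-R^2$ to $\cK$ commutes with $G|_\cK$.

Now $R-R^2$ is multiplication by $(2\cosh\pi x)^{-2}$. Hence $B$ is positive and injective, and $BG|_\cK$ is compact by Lemma \ref{lem:HS}. The operator $BG|_\cK$ is also normal and injective. So its eigenspaces are finite dimensional and span $\cK$, and they are invariant under $G$ and $G^*$. This gives a basis of eigenfunctions of $L$. If $h\in\cK$ and $Lh=\la h$, then $\iota h=(\la-i)\,\iota Gh=0$ by \eqref{eq:gamma}.
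\end{proof}

\begin{prop}\label{prop:Kac}
We have $\det\omega=0$ a.e.\ with respect to the singular part of $\mu$.
\end{prop}
\begin{proof}
Let $I$ be an interval with center $\la$, and put $f=\kappa_1(I)$, $g=\kappa_2(I)$. By \eqref{eq:det}, \eqref{eq:Omega} and \eqref{eq:WL},
\[
\det\Om(I)=|W(f,g)(0)|\le\|g\|\,\|(L-\la)f\|+\|f\|\,\|(L-\la)g\|\le|I|\,\mu(I).
\]
Divide by $\mu(I)^2$ and let $|I|\to0$. For a.e.\ $\la$ with respect to the singular part we have $\Om(I)/\mu(I)\to\omega(\la)$ and $|I|/\mu(I)\to0$.
\end{proof}

\subsection{The expansion theorem}
Let $n(\la)\in\{1,2\}$ be the rank of $\omega(\la)$, and let $\mathcal M$ be the Hilbert space of $\mu$-square integrable functions $F$ with $F(\la)\in\C^{n(\la)}$. The preceding propositions combine as follows.

\begin{thm}\label{thm:expansion}
Let $\Om$ be the measure of the Weyl matrix \eqref{eq:M}. There are real tempered solutions $\psi_l(\la)\in\jx^2\cH$, $1\le l\le n(\la)$, of $\tau f=\la f$, with $\omega=\sum_l(\iota\psi_l)(\iota\psi_l)^{\mathsf T}$, such that the following holds.
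\begin{enumerate}
\item[(i)] The transform
\[
(\mathcal Ff)_l(\la)=\int_\R f(x)\,\psi_l(x,\la)\,r(x)\,dx,\qquad f\in\jx^{-2}\cH,
\]
extends to a partial isometry of $\cH$ onto $\mathcal M$ with kernel $\cK$. It intertwines $L$ with multiplication by $\la$, and $\mathcal F^*F=\int\sum_lF_l\psi_l\,d\mu$.
\item[(ii)] The space $\cK$ has an orthonormal basis of eigenfunctions of $L$.
\item[(iii)] The continuous spectrum of $L$ has multiplicity at most two, and the singular continuous spectrum is simple.
\item[(iv)] Outside a countable set of $\la$, the tempered solutions form a space of dimension at most two. Where $n(\la)=2$, it is spanned by $\psi_1(\la)$ and $\psi_2(\la)$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\inprod{\kappa_j(\De)}{\kappa_k(\De')}=\Om_{jk}(\De\cap\De')$, the map $F\mapsto\sum_j\int F_j\,d\kappa_j$ is unitary from $L^2(\Om)$ onto $\cH_0$, and it takes multiplication by $\la$ to $L$. For bounded $F$ with compact support it equals $\int\sum_jF_j\phi_j\,d\mu$. Applying this to null functions shows that, for a.e.\ $\la$, $\sum_jc_j\phi_j(\la)=0$ for $c\in\ker\omega(\la)$.

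Write $\omega=\sum_{l\le n(\la)}c_lc_l^{\mathsf T}$ with orthogonal vectors $c_l(\la)\in\R^2$, measurable in $\la$. Put $\psi_l=|c_l|^{-2}\sum_jc_{l,j}\phi_j$. Then $\iota\psi_l=c_l$ and $\sum_jF_j\phi_j=\sum_l(c_l\cdot F)\psi_l$. The map $F\mapsto(c_l\cdot F)_l$ is unitary from $L^2(\Om)$ onto $\mathcal M$. This gives $\mathcal F^*$, and (i) follows by taking adjoints. Parts (ii)--(iv) follow from Propositions \ref{prop:K}, \ref{prop:Kac} and \ref{prop:temp}.
\end{proof}

\begin{rem}
(i) The eigenvalues are true exceptions. For $r=1$ and $q=-2e\cos2x$ all functions $z^je^{-x^2}$, $j\in\Z$, lie in $\ker L$. In general, two eigenfunctions with the same eigenvalue have Wronskian zero by \eqref{eq:WL}, so their quotient is periodic. Degenerate eigenvalues for polynomial potentials are described in \cite[\S2.3]{GM}.

(ii) Suppose $q\ge-Cr$, and allow $s_0+s_1$ to be arbitrary. For $f$ in the form domain of the Friedrichs extension we have $f(\cdot\pm\ih)\in L^2$. So the Wronskians are integrable on $\R$, and Lemma \ref{lem:W} gives \eqref{eq:WL}. Hence \eqref{eq:kernel}, Proposition \ref{prop:M} and Theorem \ref{thm:expansion}(i)--(iii) hold for this extension, with the same proofs.
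\end{rem}

\section{Coefficients with power asymptotics}\label{sec:power}
In this section we make the theory explicit for a class which contains the hypergeometric examples. We assume that at each end $r$ and $q$ have asymptotic expansions in descending integer powers of $|x|$, and that $r\sim r_0|x|^{-d}$ with $r_0>0$ and $d\le2$. We describe the end $+\infty$; the other end is reduced to it by $x\mapsto-x$.

Put $Q_E=Er-q-2$, so that $r(\tau-E)=T-2-Q_E$. If $(q+2)/r$ is unbounded at $+\infty$, we define an integer $k\ge1$ and a real $c\ne0$ by
\[
Q_E\sim c\,x^{k-d}.
\]
Otherwise we put $k=0$ and $c=r_0(E-\lim(q+2)/r)$; then the same relation holds if $c\ne0$. If $k-d=-2$ we say that the end is of \emph{Euler type}, and we put $\nu=\sqrt{c-1/4}$, continuous for $\Im E\ge0$ and with $\Im\nu\ge0$.

We call $\la\in\R$ \emph{regular} if at both ends $c\ne0$, and $2i\nu\notin\Z$ in the Euler case. The remaining $\la$ form a discrete set. At a regular $\la$ the end is \emph{open} if $c>0$, or $c>\frac14$ in the Euler case. Otherwise it is \emph{closed}.

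\subsection{Estimates and approximate solutions}
We write $f_\pm(x)=f(x\pm\ih)$.

\begin{lem}\label{lem:energy}
Let $f=\chi f_0$, where $f_0\in\cE$ and $f_0,\tau f_0\in\jx^{N_0}\cH$ for some $N_0$. Let $s\in\R$. There are $N$, $D$ and $C$ such that for $0<\delta\le1/D$ the weight $m(x)=(D^2+x^2)^{s/2}(1+\delta^2x^2)^{-N}$ satisfies
\begin{align}
\tfrac12\int m|f_+-f_-|^2dx&\le\Re\int m\bar f\,(T-2)f\,dx+C\int m\jx^{-2}|f|^2dx,\label{eq:en1}\\
\int m|f_++f_-|^2dx&\le C\int m\big(|f_+-f_-|^2+|f|^2\big)dx.\label{eq:en2}
\end{align}
\end{lem}
\begin{proof}
By \eqref{eq:local}, $f$ lies in a polynomially weighted Hardy space. We choose $N$ so large that all integrals converge. Let $\tilde m=\frac12(m_++m_-)=\Re m_+$. Shifting contours by $\pm\ih$ gives
\[
\Re\int m\bar f\,Tf\,dx=\int\tilde m\big(|f_+|^2+|f_-|^2\big)dx,\qquad
\Re\int\tilde mf_+\overline{f_-}\,dx=\int\big(m+\tfrac14(T-2)m\big)|f|^2dx.
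\]
The $j$-th derivative of $\log m$, $j=1,2$, is $O((D+|x|)^{-j})$ on $\cS$, uniformly in $\delta$ and $D\geq2$. So for large $D$ we have $\frac12m\le\tilde m\le2m$ and $|(T-2)m|\le Cm\jx^{-2}$. Both inequalities follow by expanding $|f_+\mp f_-|^2$.
\end{proof}

For large real $x$ we define
\begin{equation}\label{eq:wave}
v^0_E(x)=\begin{cases}(2\sinh p)^{-1/2}\exp\big(i\int^xp\big),\quad 2\cosh p=2+Q_E,\ \Re p>0,&k-d>-2,\\[2pt](2\nu)^{-1/2}x^{1/2+i\nu},&k-d=-2.\end{cases}
\end{equation}
For real $E$ the choice of the lower limit of integration affects only a constant phase.

\begin{lem}\label{lem:WKB}
Let $J$ be a compact interval of regular points on which the end is open or of Euler type. Let $K=J+i[0,\eta_0]$, with $\eta_0$ small. There is $N_0$ such that for every $N$ there are functions $v_E\in\cE$, continuous in $E\in K$, with the following properties.
\begin{enumerate}
\item[(i)] Uniformly on $K$, $v_E$ is $O((1+|x|)^{N_0})$ on $\cS$ and has Gaussian decay at $-\infty$.
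\item[(ii)] The function $h_E=(\tau-E)v_E$ satisfies $\|\jx^Nh_E\|\le C$ and $\|h_E-h_{E'}\|\le C|E-E'|$.
\item[(iii)] For a suitable primitive in \eqref{eq:wave}, $v_E\sim v_E^0$ as $x\to+\infty$. If $\Im E>0$, or if the end is closed, then $v_E\in\cH$.
\item[(iv)] For $\la\in J$, $W(v_\la,v_\la^*)$ tends at $+\infty$ to $-1$ if the end is open, and to $0$ if it is closed.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to find a function $\tilde v$ on a half-strip $\Re x\ge X$, $|\Im x|\le2$, with the properties required at $+\infty$. Indeed,
\[
v(x)=\frac1{2\pi i}\Big(\int_{X-2i}^{\infty-2i}-\int_{X+2i}^{\infty+2i}\Big)\tilde v(t)\,\frac{e^{-(t-x)^2}}{t-x}\,dt
\]
is analytic for $|\Im x|<2$ and has Gaussian decay at $-\infty$. By Cauchy's formula $v-\tilde v$ has Gaussian decay at $+\infty$. We may also replace $r$ and $q$ by sufficiently long partial sums of their expansions. Then $Q_E$ is a Laurent polynomial in $x$.

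In the Euler case we substitute the series $x^{1/2+i\nu}\sum_jb_jx^{-j}$ in $(T-2-Q_E)\tilde v=0$. Since $(T-2)x^t=-t(t-1)x^{t-2}+\dots$, the coefficient of $b_j$ in the recursion is $-j(j-2i\nu)\ne0$. So the $b_j$ are determined by $b_0=(2\nu)^{-1/2}$, and they are analytic in $E$. A long partial sum has all the stated properties.

Now let $k-d\ge-1$. We work in a narrow sector around $[X,\infty)$, which we shrink whenever we use Cauchy's estimates. All bounds are uniform for $E$ in a complex neighbourhood of $K$. We have
\[
|\sinh p|\asymp|x|^{\max(k-d,\frac12(k-d))},\quad|\coth p|\le C|x|^{1/2},\quad|e^{\pm p}|\le C|\cosh p|,\quad p'=O(|\tanh p|/|x|).
\]
Put $F(\Theta)=e^{-\Theta}Te^\Theta-2\cosh p$ and $\Theta_0=i\int^xp-\frac12\log(2\sinh p)$. By Taylor's formula
\[
\Theta_0(x\pm i)-\Theta_0(x)=\mp p\mp\ih p'\coth p-\ih p'+O(|x|^{-2}).
\]
The terms with $p'$ cancel in $F$, so $F(\Theta_0)=O(|\cosh p||x|^{-2})=O(|\sinh p||x|^{-3/2})$.

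Suppose that $\Theta'-ip=O(1/|x|)$ and $F(\Theta)=O(|\sinh p||x|^{-1-t})$ with $t\ge\frac12$. Define $\vartheta=O(|x|^{-t})$ by $\vartheta'=F(\Theta)/(2i\sinh p)$. Since $e^{\Theta(x\pm i)-\Theta(x)}=e^{\mp p}(1+O(1/|x|))$, we obtain
\[
F(\Theta+\vartheta)=F(\Theta)-2i\vartheta'\sinh p+O(|\cosh p||x|^{-2-t})=O(|\sinh p||x|^{-3/2-t}).
\]
After finitely many steps $F(\Theta)$ is smaller than any prescribed power of $|x|$, and so is $\partial_EF(\Theta)$. We put $\tilde v=e^\Theta$.

For $E\in K$ and real $x$ we have $2\sinh(\Re p)\sin(\Im p)=r\,\Im E$, so $\Im p\ge r\,\Im E/|2\sinh p|\ge0$. Hence $\tilde v$ and $\partial_E\tilde v$ are bounded on the half-strip by a power of $|x|$ which does not depend on $N$. This gives (i) and (ii). The same inequality gives $r|\tilde v|^2\le C(\Im E)^{-1}\,\Im p\,\exp(-2\int^x\Im p)$, which is integrable. This gives (iii). For real $E$ we have $|\tilde v_\pm|^2=|\tilde v|^2e^{\mp p}(1+O(1/x))$, and $W(\tilde v,\tilde v^*)=|\tilde v_+|^2-|\tilde v_-|^2$. This gives (iv).
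\end{proof}

\subsection{Self-adjointness}

\begin{thm}\label{thm:criterion}
The end is limit circle if and only if $c>0$ and $k+\max(k,d)>2$.
\end{thm}
\begin{proof}
The condition implies $k\ge1$, so it does not depend on $E$. If it holds, the end is open, and $r|v_\la|^2\asymp x^{-\frac12(k+\max(k,d))}$ is integrable at $+\infty$. So $v_\la\in\Dom\Lmax$ and $[v_\la,v_\la^*]_+=-1$.

Suppose that the condition fails. Put $j=0$ if $d=2$, and $j=1$ if $d\le1$. Then $Q_0\le Crx^j$ and $x^{j-2}\le Cr$ for large $x$. Let $f\in\chi\Dom\Lmax$. We apply \eqref{eq:en1} with $s=-j$ and $(T-2)f=r\tau f+Q_0f$. The right hand side is bounded uniformly in $\delta$. Letting $\delta\to0$, and then using \eqref{eq:en2} with $s=j-2$, we find
\[
\int_1^\infty x^{-j}|f_+-f_-|^2dx<\infty,\qquad\int_1^\infty x^{j-2}|f_++f_-|^2dx<\infty.
\]
Let $g$ be a second such function. Since $2W(f,g)=(f_+-f_-)(g_++g_-)-(f_++f_-)(g_+-g_-)$, we obtain $\int_1^\infty|W(f,g)|\,dx/x<\infty$. So $[f,g]_+=0$.
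\end{proof}

\subsection{The Plancherel formula}
We first determine the behaviour of tempered solutions at an end. Square integrability always refers to $r\,dx$.

\begin{lem}\label{lem:asym}
Let $\la$ be regular and let $\psi$ be a tempered solution. Take $N$ in Lemma \ref{lem:WKB} large, depending on the growth of $\psi$.
\begin{enumerate}
\item[(i)] If the end is open, then $\psi=\Aout v_\la+\Ain v_\la^*+O(x^{-N_1})$ at $+\infty$, where $N_1\to\infty$ with $N$. Moreover $\Ain=i(\psi,h_\la)$ and $W(\psi,\psi^*)=|\Ain|^2-|\Aout|^2$.
\item[(ii)] If the end is closed and of Euler type, and $(\psi,h_\la)=0$, then $\psi$ is square integrable near $+\infty$.
\item[(iii)] If the end is closed and not of Euler type, then $\psi$ is square integrable near $+\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $v=v_\la$. In case (i) let $v^\sharp=v^*$. In case (ii) let $v^\sharp$ be constructed as $v$, with $-\nu$ in place of $\nu$; this is possible since $2i\nu\notin\Z$. In both cases $W(v,v^\sharp)$ has a non-zero limit at $+\infty$.

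The Wronskians $W(v,v^\sharp)$, $W(\psi,v)$ and $W(\psi,v^\sharp)$ are polynomially bounded and vanish at $-\infty$, so Lemma \ref{lem:W} applies with $\ell=0$. By Lemma \ref{lem:WKB}(ii) they approach their limits at $+\infty$ faster than any prescribed power of $x$, if $N$ is large. The limit of $W(\psi,v)$ is $i(\psi,h_\la)$. Now \eqref{eq:pl} gives $\psi=Av+A^\sharp v^\sharp+O(x^{-N_1})$ on the lines $\Im x=\pm\frac12$, with $A^\sharp=i(\psi,h_\la)/\lim W(v^\sharp,v)$. The maximum principle, applied to the remainder multiplied by $g_y$, extends this estimate to the real line. This proves (i) and (ii).

In case (iii) we apply \eqref{eq:en1} to $f=\chi\psi$. The function $(T-2-Q_\la)f$ has Gaussian decay, and $Q_\la+C\jx^{-2}\le\frac c2x^{k-d}<0$ for large $x$. Letting $\delta\to0$ gives $\int_1^\infty x^{s+k-d}|f|^2dx<\infty$ for every $s$.
\end{proof}

We call $\Ain$ the \emph{incoming amplitude} of $\psi$. It is the coefficient of $\overline{v^0_\la}$ in the asymptotics of $\psi$. For $\epsilon=\pm$ let $O_\epsilon$ be the set of regular $\la$ at which the end $\epsilon\infty$ is open. Up to a discrete set, $O_\epsilon$ is empty, a half-line, or $\R$.

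\begin{thm}\label{thm:plancherel}
Suppose that both ends are limit point. Then $L$ has no singular continuous spectrum. For a.e.\ $\la\in O_\epsilon$ there is a unique tempered solution $\Phi_\epsilon(\la)$ with the following properties: its incoming amplitude at $\epsilon\infty$ is $1$, and at the other end it has incoming amplitude $0$ if that end is open, and is square integrable if that end is closed.

The map $f\mapsto(\inprod f{\Phi_\epsilon(\la)})_\epsilon$ extends to a unitary operator from the absolutely continuous subspace of $L$ onto $\bigoplus_\epsilon L^2(O_\epsilon,d\la/2\pi)$, which takes $L$ to multiplication by $\la$. So, with $\{f_n\}$ an orthonormal basis of eigenfunctions for the pure point subspace,
\[
\|f\|^2=\sum_n|\inprod f{f_n}|^2+\frac1{2\pi}\sum_{\epsilon=\pm}\int_{O_\epsilon}|\inprod f{\Phi_\epsilon(\la)}|^2\,d\la.
\]
\end{thm}
\begin{proof}
Let $\la$ be regular and not an eigenvalue. Let $\psi$ be a tempered solution which is square integrable at the closed ends and has $\Ain=0$ at the open ends. The constant $W(\psi,\psi^*)$ is zero if there is a closed end, since that end is limit point. It equals $-|\Aout_+|^2$ if $+\infty$ is open, and $|\Aout_-|^2$ if $-\infty$ is open. So all amplitudes vanish, $\psi\in\cH$, and $\psi=0$. This proves uniqueness.

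Next put $\sigma(\De)=\|\jx^{-2}P(\De)\|_{\rm HS}^2$. By Lemma \ref{lem:HS} the measure $(1+\la^2)^{-1}d\sigma$ is finite, and
\begin{equation}\label{eq:dom}
\|P(\De)h\|^2\le\|\jx^2h\|^2\,\sigma(\De).
\end{equation}
Outside the set of eigenvalues, $\sigma$ and $\mu$ have the same null sets. There we rescale the $\psi_l$, so that Theorem \ref{thm:expansion}(i) holds with $\sigma$ in place of $\mu$.

Let $\mathcal P$ denote the Poisson integral. We use two standard facts, see \cite{Ja}. First, $\mathcal P(F\sigma)(\la+i\eta)/\mathcal P\sigma(\la+i\eta)\to F(\la)$ as $\eta\downarrow0$, for $\sigma$-a.e.\ $\la$, if $F\in L^1(\sigma)$. Second, $\mathcal P\sigma(\la+i\eta)$ has a limit $\sigma'(\la)$, which equals the density of the absolutely continuous part for Lebesgue-a.e.\ $\la$, and which is infinite a.e.\ with respect to the singular part. We apply the first fact to a countable dense set of $h,h'$ and use \eqref{eq:dom}. It follows that for $\sigma$-a.e.\ $\la$ which is not an eigenvalue we have, simultaneously for all $h,h'\in\jx^{-2}\cH$,
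\begin{equation}\label{eq:fatou}
\lim_{\eta\downarrow0}\frac{\eta\,\inprod{G(\la+i\eta)h}{G(\la+i\eta)h'}}{\pi\,\mathcal P\sigma(\la+i\eta)}=\sum_l(h,\psi_l(\la))\overline{(h',\psi_l(\la))}.
\end{equation}

Let $\la$ be regular and $E=\la+i\eta$. For each end $\epsilon\infty$ which is open or of Euler type, take $v_E^\epsilon$ and $h_E^\epsilon$ from Lemma \ref{lem:WKB}. Since $L=\Lmax$, we have $v^\epsilon_E=G(E)h^\epsilon_E$. So $\|G(E)h_\la^\epsilon-v_E^\epsilon\|\le C$ by Lemma \ref{lem:WKB}(ii). Furthermore
\[
\eta\|v_E^\epsilon\|^2=-\Im\inprod{h_E^\epsilon}{v_E^\epsilon}\to-\Im\int h_\la^\epsilon\,\overline{v_\la^\epsilon}\,r\,dx.
\]
By Lemmas \ref{lem:W} and \ref{lem:WKB}(iv) this limit is $\frac12$ for an open end and $0$ for a closed end. Also $\inprod{v_E^+}{v_E^-}$ remains bounded. Hence
\begin{equation}\label{eq:flux}
\lim_{\eta\downarrow0}\eta\,\inprod{G(E)h_\la^\epsilon}{G(E)h_\la^{\epsilon'}}=\begin{cases}\frac12,&\epsilon=\epsilon',\ \la\in O_\epsilon,\\0,&\text{otherwise.}\end{cases}
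\end{equation}

Now let $\la$ be a regular point, not an eigenvalue, at which \eqref{eq:fatou} holds and $0<\sigma'(\la)\le\infty$. Almost every point with respect to the continuous part of $\sigma$ is of this kind. By \eqref{eq:fatou}, \eqref{eq:flux} and Lemma \ref{lem:asym}, the $\psi_l$ are square integrable at the closed ends, and for the open ends
\begin{equation}\label{eq:gram}
\sum_l\Ain_\epsilon(\psi_l)\overline{\Ain_{\epsilon'}(\psi_l)}=\frac{\delta_{\epsilon\epsilon'}}{2\pi\sigma'(\la)}.
\end{equation}
By the first paragraph, the incoming amplitudes are injective on the span of the $\psi_l$, which is not zero. So some end is open and $\sigma'(\la)<\infty$. This shows that $\sigma$ has no singular continuous part, and that its absolutely continuous part is carried by $O_+\cup O_-$.

By \eqref{eq:gram} and injectivity, the matrix $(\sqrt{2\pi\sigma'}\,\Ain_\epsilon(\psi_l))_{\epsilon,l}$ is square and unitary. So the $\Phi_\epsilon$ exist, and $\psi_l=\sum_\epsilon\Ain_\epsilon(\psi_l)\Phi_\epsilon$. Finally, \eqref{eq:dom} and \eqref{eq:flux} show that $\sigma'>0$ Lebesgue-a.e.\ on $O_+\cup O_-$. The theorem now follows from Theorem \ref{thm:expansion} by a unitary change of basis for each $\la$.
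\end{proof}

\subsection{Rational coefficients}\label{ssec:rational}
We return to the operator \eqref{eq:Lambda}, with the weights considered in \cite{N1}. Let $\theta\in\R$, $\Re a_j>0$, $\Re b_l>0$, and
\[
w(x)=e^{\theta x}\frac{\prod_{j=1}^{d_1}|\Ga(a_j+ix)|^2}{\prod_{l=1}^{d_2}|\Ga(b_l+ix)|^2},\qquad
\alpha_+(x)=e^{i\theta/2}\frac{\prod_j(\bar a_j-ix)}{\prod_l(\bar b_l-ix)},\qquad\alpha_-=\alpha_+^*.
\]
Let $\beta$ be any real rational function without real poles, and assume $d=d_1-d_2\le2$. Put
\[
U_a(x)=\Ga\big(\tfrac{1+a+ix}2\big)\Ga\big(\tfrac{1+\bar a-ix}2\big),\qquad
r_a(x)=\frac12\left|\frac{\Ga(\frac{a+ix}2)}{\Ga(\frac{1+a+ix}2)}\right|^2,
\]
and
\[
U=e^{\theta x/2}\,\frac{\prod_jU_{a_j}}{\prod_lU_{b_l}},\qquad r=\frac{\prod_jr_{a_j}}{\prod_lr_{b_l}}.
\]
Then $U$ is analytic and zero-free on the closure of $\cS$, and $\alpha_\pm(x)=U(x\pm i)/(U(x)r(x))$. By the duplication formula $w$ is a constant multiple of $U^2r$. So $f\mapsto Uf$ takes $\Lambda$ to $\tau$, with $q=\beta r$. By Stirling's formula $r$ and $q$ have the required expansions, and
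\begin{equation}\label{eq:ra}
|a+ix|\,r_a(x)=1+\frac{\Re a}{2x^2}+O(|x|^{-3}).
\end{equation}

\begin{cor}\label{cor:rational}
The deficiency indices of $\Lambda$ on $U^{-1}\cD$ are equal to the number of ends near which $\beta<0$ and the discriminant $\beta^2-4\alpha_+\alpha_-$ is positive and grows at least like $|x|^3$. If there is no such end, then $\Lambda$ is essentially self-adjoint and Theorem \ref{thm:plancherel} gives its spectral decomposition. This is always the case for $\beta=-\alpha_+-\alpha_-$.
\end{cor}
\begin{proof}
By \eqref{eq:ra}, $(q+2)/r=\beta+2|\alpha_+|+O(1)$. If $\beta+2|\alpha_+|\sim-c|x|^k$ with $c>0$, then $\beta<0$, and the discriminant $(\beta+2|\alpha_+|)(\beta-2|\alpha_+|)$ is positive and of order $|x|^{k+\max(k,d)}$. Conversely, $\beta+2|\alpha_+|$ is negative when $\beta<0$ and the discriminant is positive. Now apply Theorems \ref{thm:weyl} and \ref{thm:criterion}. For $\beta=-\alpha_+-\alpha_-$ the discriminant is $(\alpha_+-\alpha_-)^2\le0$.
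\end{proof}

\begin{rem}\label{rem:final}
(i) The operators with $\beta=-\alpha_+-\alpha_-$ are those of \cite[\S1.1]{N1}. Even weights with a factor $|\Ga(ix)|^{-2}$ or $|\Ga(2ix)|^{-2}$, which occur for the Kontorovich--Lebedev, Wimp and Wilson operators on even functions, are covered as well. For the parameter $b_l=0$ we replace $1/U_{b_l}$ by $\sinh(\pi x/2)$ and $1/r_{b_l}$ by $x\coth(\pi x/2)$. Then even functions $f$ correspond to odd functions $Uf$, and these form a reducing subspace for $L$. We have not determined the deficiency indices for $d>2$, although sections \ref{sec:weyl}--\ref{sec:transform} apply in that case too.

(ii) For $r=1$ and a real polynomial $q$ of degree at least two, the deficiency indices are equal to the number of ends at which $q\to-\infty$. So the operators of \cite{GM} with a potential of odd degree at least three have indices $(1,1)$.

(iii) The operator of \cite[\S5]{GKR} corresponds to $\theta=4\phi-2\pi$, $a_1=k_1+it$, $a_2=k_2$ and $\beta=k_1(1-k_1)+k_2(1-k_2)-2x(x+t)$. From \eqref{eq:ra} we find $(q+2)/r\to0$. So both ends are of Euler type with $c=\la$, and $\nu=\rho$ for $\la=\rho^2+\frac14$. Without any use of hypergeometric functions, we see that the operator is essentially self-adjoint and that its continuous spectrum is $[\frac14,\infty)$, absolutely continuous and of multiplicity two. For $k_1>1$ the asymptotics in \cite[\S5.2]{GKR} show that the continuous Hahn functions $\varphi_\rho$ and $\varphi_\rho^*$, multiplied by $U$, are tempered solutions. The periodic factor chosen in \cite{GKR} therefore places them in the two-dimensional space of Theorem \ref{thm:expansion}(iv), which is determined by the operator alone.
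\end{rem}

\end{document}
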